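# Short-Range Vector Spin Glasses: The Exact Local Overlap Law and Ultrametricity of Individual Configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vijay, Kim, and Lee used the replica method to predict that a lattice model of $N$-component spins, with random link and plaquette couplings, has a Parisi hierarchy that is visible in averaged spatial correlators. We prove a stronger statement for the same Hamiltonian, with no added perturbation, at every positive temperature and in every dimension $D\ge2$. For large $N$ and large volume, the overlap of two equilibrium configurations at one site determines their correlation between any two sites at fixed distance from it. No average over positions, states, or disorder is needed. The absolute overlaps form a Ruelle cascade, and every local coarse-graining of the spins sees the same ultrametric tree. For $D\le4$, and in all gapped phases, the thermodynamic limit may be taken first, at finite $N$. The key observation is that the lattice itself supplies the overlap identities usually obtained by adding infinitely many interactions.

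## I. Introduction

How much of the Parisi picture survives under strictly local interactions is a long-standing question. Vijay, Kim, and Lee [1] recently proposed a model in which it can be studied at large $N$. Within a translation-invariant hierarchical ansatz, they found stable saddles with one-step, full, and one-full replica symmetry breaking. Their central result concerns the correlator of two states, averaged over position, disorder, and all pairs with overlap $q$. It defines a length $\xi(q)$ that inherits the ultrametricity of $q$. Hierarchical propagators of this kind go back to Mézard and Parisi [2].

That analysis leaves three questions open. First, ultrametricity is an input of the ansatz. Second, an averaged correlator does not describe an individual pair of configurations. Third, $N\to\infty$ is taken first, whereas a short-range system is defined by taking the volume to infinity first.

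The rigorous results known to us do not settle these questions. Ben Arous and Kivimae [3] solved the analogous model with *on-site* disorder. They identified its single-site overlap law for generic mixtures, which contain infinitely many interaction orders. Link and plaquette disorder has a nonconvex covariance. Following Mourrat's bound [4], the free energies of nonconvex spherical models are now known [5], but a free energy formula does not by itself determine the unperturbed overlaps. Results on local overlaps in the Kac limit [6], and on synchronization of overlaps [7,8], add terms to the Hamiltonian. Such terms have recently been removed for Ising spins, both in mean field [9] and for the Edwards–Anderson model as $D\to\infty$ [10]. In the latter limit, the mean-square spin correlations do not depend on distance.

In this work we answer the first two questions for the Hamiltonian of Ref. [1], at fixed $D$, and we answer the third in its gapped phases. The idea is to evaluate a coupling tensor on spins at sites to which it does not belong. This produces infinitely many Ghirlanda–Guerra identities [11]. They resolve the whole hierarchy because different levels decay with different lengths. They contain no squares of overlaps, however, so they do not directly control fluctuations. A rigidity estimate, proved by removing one spin component, closes this gap.

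### A. Model

Spins $S(v)\in\mathbb R^N$ with $|S(v)|^2=N$ occupy a periodic lattice of $V=L^D$ sites, with $L\ge3$. We write the Hamiltonian of Ref. [1] as

$$
-\beta H=\kappa\sum_{\langle vw\rangle}S(v)\cdot S(w)+\sum_X\gamma_X\,\mathcal J_X[S(v_1),\dots,S(v_{|X|})]. \tag{1}
$$

Here $X=(v_1,\dots,v_{|X|})$ runs over links and plaquettes. The multilinear forms $\mathcal J_X$ have independent centered Gaussian coefficients of variance $N^{1-|X|}$. The couplings are $\kappa=\beta(1-p)$, with $\gamma_X=\beta pJ_l$ on links and $\gamma_X=\beta J_P$ on plaquettes. Throughout, $D\ge2$, $0<p<1$, and $\beta,J_l,J_P>0$.

Replicas $S^a$ are independent samples from the Gibbs measure $\langle\cdot\rangle$. The symbols $\mathbb E$ and $\mathbb P$ refer to disorder and replicas together. With normalized measure on each sphere, define

$$
F_{N,L}=\frac{\mathbb E\log Z}{NV},\qquad R^{ab}_{vw}=\frac{S^a(v)\cdot S^b(w)}{N},\qquad Q^{ab}=R^{ab}_{00}.
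$$

As in Ref. [1], let $K(k)=2\sum_i\cos k_i$, $A_l=J_l^2p^2D$, and $A_P=J_P^2D(D-1)$. Put

$$
\phi(q)=\beta^2\left(A_lq^2+\tfrac12A_Pq^4\right).
$$

Let $\int_k$ be the normalized momentum sum, or the integral if $L=\infty$, and let $w_j(\Delta)=\int_k[\Delta+2D-K(k)]^{-j}$. Define $\mathcal K_L(y)>2D\kappa$ by $\int_k[\mathcal K_L(y)-\kappa K(k)]^{-1}=y$. For $L=\infty$ and $y\ge y_c=w_1(0)/\kappa$, set $\mathcal K_\infty(y)=2D\kappa$.

For a probability measure $\mu$ with compact support in $[0,1)$, put $x(u)=\mu([0,u])$, $\chi(u)=\int_u^1x$, and

$$
\mathcal P_L(\mu)=\frac12\int_0^1\Big[\phi''(u)\chi(u)+\mathcal K_L(\chi(u))-\frac1{1-u}\Big]du. \tag{2}
$$

This functional has a unique minimizer $\mu_L$ (Sec. II A). The associated dispersions are

$$
\epsilon(k,u)=\mathcal K_L(\chi(u))-\kappa K(k)=\kappa[\Delta(u)+2D-K(k)],\qquad \frac1{\nu(u)}=\int_k\frac1{\epsilon(k,u)^2}.
$$

For $L=\infty$, write $\mu=\mu_\infty$ and $q_0=\min\operatorname{supp}\mu$. For $q_0\le q\le1$, define

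$$
G_q(r)=M^2+\int_ke^{ik\cdot r}\Big[\frac{\phi'(q_0)}{\epsilon(k,q_0)^2}+\int_{q_0}^q\frac{\nu(u)\,du}{\epsilon(k,u)^2}\Big]. \tag{3}
$$

The constant $M^2\ge0$ is fixed by $G_q(0)=q$. If $q_0=0$, only the last term is present. We extend $G_q$ to an odd function of $q$ that is linear on $[-q_0,q_0]$.

### B. Summary of Results

We consider two ways of taking the limit.

- **(I)** First $N\to\infty$, then $L\to\infty$, in any phase.
- **(II)** $N,L\to\infty$ along an arbitrary sequence, provided $\Delta(0)>0$. This includes taking $L\to\infty$ first. The condition always holds for $D\le4$.

**Theorem.**

*(a) For every $L$, $\lim_NF_{N,L}=\min\mathcal P_L$. Also $F_{N,L}\to\min\mathcal P_\infty$ as $N,L\to\infty$ in any manner.*

*(b) In either limit (I) or (II), for fixed sites $v,w$ and replicas $a\ne b$,*

$$
R^{aa}_{vw}\to G_1(v-w),\qquad R^{ab}_{vw}-G_{Q^{ab}}(v-w)\to0\qquad\text{in }L^2(\mathbb P). \tag{4}
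$$

*(c) In either limit, $|Q^{12}|$ converges in law to $\mu$, and the array $(|Q^{ab}|)_{a\ne b}$ converges to the overlap array of the Ruelle cascade of $\mu$. In particular, the limiting array is ultrametric.*

Part (a) is close to known results [3,5] and is included as a tool. The new content is in (b) and (c), which have the following consequences.

- **One number fixes the spatial pattern.** The averaged correlators of Ref. [1] are realized by individual pairs of configurations at each position. Translation invariance is derived rather than assumed.
- **One tree at every resolution.** Block spins of any fixed shape are ultrametric, and all shapes give the same tree. This answers the coarse-graining question of Ref. [1] in the large-$N$ limit (Sec. IV D).
- **A continuous hierarchy in three dimensions.** For $D\le4$ and $A_l\ge6A_P$, the limiting local overlap law has a positive density on an interval at every $T<T_c$ (Sec. IV E).

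We do not prove long-range order at fixed $N$.

Below, $c$ denotes constants independent of $N$ and $L$. We repeatedly use the standard fact that the supremum of $|\mathcal J_X|/N$ over the spheres has moments bounded uniformly in $N$.

## II. Large-$N$ Free Energy

### A. Variational Problem

**Stationarity.** Let $L<\infty$. The function $\mathcal K_L$ is strictly convex, so $\mathcal P_L$ has a unique minimizer among measures on any interval $[0,\bar q]$ with $\bar q<1$. Since $\chi(u)=1-\int\max(u,q)\,\mu(dq)$, the first variation shows that this minimizer is carried by the minima of

$$
I(q)=\int_0^q(q-u)[\nu(u)-\phi''(u)]\,du .
$$

The bound $\chi(u)\le1-u$ gives $\nu(u)\ge[(1-u)^{-1}-4D\kappa]_+^2$. Hence $I'>0$ beyond some $q_*<1$ that is independent of $L$ and $\bar q$. Thus $\mu_L$ exists, is supported in $[0,q_*]$, and satisfies

$$
\int_0^q\nu=\phi'(q),\qquad q\in\operatorname{supp}\mu_L. \tag{5}
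$$

Let $G^L_q(r)$ have Fourier transform $g(q)=\int_0^q\nu\epsilon^{-2}du$. From $\partial_u\epsilon=x\nu$ we get $1/\epsilon=\int_u^1xg'$, and therefore

$$
\partial_u(\epsilon g)=\nu\Big[g(1)-\int_{q'>u}g\,d\mu_L\Big].
$$

Integrating and using Eq. (5) gives, on the support of $\mu_L$,

$$
\kappa\sum_{w\sim0}G^L_q(r-w)+\phi'(q)G^L_1(r)=\mathcal K_L(\chi(q))\,G^L_q(r)+\int\phi'(q\wedge q')\,G^L_{q'}(r)\,\mu_L(dq'). \tag{6}
$$

**Infinite volume.** Since $\mathcal K_L\to\mathcal K_\infty$ locally uniformly, every limit point of $\mu_L$ minimizes $\mathcal P_\infty$. A minimizer has $\chi\le y_c$, because replacing $\chi$ by $\min(\chi,y_c)$ would otherwise lower Eq. (2). Strict convexity on $(0,y_c]$ then gives uniqueness, so $\mu_L\to\mu$.

The functions $G_q^L(r)$ are 1-Lipschitz in $q$. Their derivatives converge for $q>q_0$, where $\Delta(q)>0$. Choose $q_L\in\operatorname{supp}\mu_L$ tending to $q_0$. By Eq. (5), the spectral measure of $G^L_{q_L}$ tends to $\phi'(q_0)\epsilon(k,q_0)^{-2}$ away from $k=0$. Its remaining mass $M^2$ sits at $k=0$. Thus $G^L_q(r)\to G_q(r)$ uniformly on $[q_0,1]$.

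**The gap.** Suppose $\Delta(0)>0$, as is always true at finite $L$. Then the first variation above applies. If the support began at $q_0>0$, then $I'$ would be strictly concave on $[0,q_0]$ and zero at both ends. This would give $I(q_0)>I(0)$, which is impossible. Hence $q_0=0$ and $I''(0)\ge0$, that is,

$$
\int_k\epsilon(k,0)^{-2}\le1/\phi''(0).
$$

For $D\le4$ we have $w_2(0)=\infty$ in infinite volume, so this bound keeps the gap open as $L\to\infty$.

### B. Free Energy

For even $|X|$, the arithmetic–geometric mean inequality gives

$$
\prod_{v\in X}R^{ab}_{vv}\le|X|^{-1}\sum_{v\in X}(R^{ab}_{vv})^{|X|},
$$

with equality for $a=b$. By Gaussian comparison, as in Ref. [12], $F_{N,L}$ is at least the free energy of the model with the same $\kappa$ and independent on-site Gaussian energies of covariance $N\phi(R^{ab}_{vv})$. The latter converges to $\min\mathcal P_L$. This is the spherical Parisi formula of Ben Arous and Kivimae [3] in our normalization. The matching upper bound is Eq. (B1) with $B=0$.

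Cutting the lattice into tori of side $\ell$ gives $|F_{N,L}-F_{N,\ell}|\le c(1/\ell+\ell/L)$. This completes part (a).

### C. One-Replica Observables

Fix a link or plaquette $X=(v_i)$ and *arbitrary* sites $w_i$, which may coincide. Define

$$
O=\frac1N\mathcal J_X[S(w_1),\dots,S(w_{|X|})],\qquad \eta(R)=\prod_iR_{w_iv_i},\qquad \bar\eta=\int\eta(G_q)\,\mu(dq),
$$

where $G_q$ is the matrix with entries $G_q(v-w)$.

**Proposition 1.** *In either limit, $R^{11}_{vw}\to G_1(v-w)$ and $O\to\gamma_X[\eta(G_1)-\bar\eta]$ in $L^1(\mathbb P)$.*

The proof is in Appendix B. From now on we work along a sequence $N,L\to\infty$ on which these limits hold. A diagonal argument reduces case (I) to this setting.

The covariance of $O(S^1)$ with $-\beta H(S^a)$ is $\gamma_X\eta(R^{1a})$. For any bounded function $\Phi$ of $n\ge1$ replicas, Gaussian integration by parts and Proposition 1 therefore give

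$$
n\,\mathbb E\,\Phi\,\eta(R^{1,n+1})=\bar\eta\;\mathbb E\Phi+\sum_{a=2}^n\mathbb E\,\Phi\,\eta(R^{1a})+o(1). \tag{7}
$$

The sites $v_i$ are distinct, so Eq. (7) gives no upper bound on $\mathbb E(R^{12}_{vw})^2$. The next section supplies the missing control.

## III. Rigidity of Replica-Resolved Correlators

For a finitely supported function $f$ on $\mathbb Z^D$, let $S_f=\sum_rf(r)S(r)$. Define two filtered overlaps and their predicted values:

$$
Y^{ab}=\frac{S_f^a\cdot S^b(0)}N,\qquad \widetilde Y^{ab}=\sum_{w\sim0}\frac{S_f^a\cdot S^b(w)}N,
$$

$$
y_f(q)=\sum_rf(r)G_q(r),\qquad \tilde y_f(q)=\sum_r\sum_{w\sim0}f(r)G_q(r-w).
$$

Let $\|\cdot\|$ be the norm of $L^2(\mu)$. The coefficients in Eq. (6) are bounded uniformly in $L$, so

$$
\|\kappa\tilde y_f+y_f(1)\phi'\|\le c\|y_f\|, \tag{8}
$$

with $c$ independent of $f$.

**Proposition 2.** *For every $\varepsilon>0$ there is $\delta>0$, independent of $f$, such that $\|y_f\|\le\delta$ implies $\limsup\mathbb P(|Y^{12}|>\varepsilon)\le\varepsilon$.*

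We tilt the Gibbs measure so as to suppress replicas with nonzero $Y$, and then show that the normalization hardly changes. The use of such tilts is inspired by stochastic stability [13] and by Panchenko's invariance property [14].

**The local field.** The function $-\beta H$ is affine in $S(0)$, with gradient

$$
h=\kappa\sum_{w\sim0}S(w)+\tilde h.
$$

The components of $\tilde h$ are independent Gaussian processes with covariance

$$
\Lambda^{ab}=\sum_{X\ni0}\gamma_X^2\prod_{w\in X\setminus0}R^{ab}_{ww},\qquad \Lambda^{aa}=\phi'(1).
$$

The variable $\bar h=\sup|h|/\sqrt N$ has bounded moments. By Proposition 1, $1+S(0)\cdot h/N$ converges to a constant $\lambda$.

Condition on everything except $S=S^2(0)$, and let $\mathbf t$ be the part of $S_f^1$ tangent to the sphere at $S$. The divergence of $\mathbf t$ with respect to the conditional Gibbs measure is $N\mathcal D$, where

$$
\mathcal D=\frac{h^2\cdot S_f^1}N-\frac{N-1+S\cdot h^2}N\,Y^{12}
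$$

and $h^2$ is the field in replica 2. Integration by parts on the sphere gives $\mathbb E\mathcal D^2=-N^{-1}\mathbb E[\mathbf t\cdot\nabla\mathcal D]=O(1/N)$. Hence

$$
\lambda Y^{12}-\kappa\widetilde Y^{12}-\tilde h^2\cdot S_f^1/N\to0\quad\text{in probability}. \tag{9}
$$

**Removing one component.** Write $S(0)=(\tau,\sqrt{1-\tau^2/N}\,\rho)$ with $|\rho|^2=N$. Let $\langle\cdot\rangle_0$ be the Gibbs measure obtained by replacing $S(0)$ with $(0,\rho)$ in $H$, and let $\mathbb P_0$ be the corresponding joint law. The original measure has density $e^U/\mathcal R$ with respect to $\langle\cdot\rangle_0$, where

$$
U=\tau h_1-\big(1-\sqrt{1-\tau^2/N}\big)\,h\cdot\rho,\qquad \mathcal R=\langle e^U\rangle_0 .
$$

Symmetry among the $N$ components gives $\mathbb E\langle|U|\rangle\le2\,\mathbb E\bar h$. Under $\langle\cdot\rangle_0$, the variable $\tau$ is symmetric and independent of the rest, so $|\langle U\rangle_0|\le\bar h$.

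Jensen's inequality gives $\langle U\rangle_0\le\log\mathcal R\le\langle U\rangle$, so $\mathcal R$ is tight. The two relative entropies between the measures sum to $\langle U\rangle-\langle U\rangle_0$, which has bounded mean. Therefore, for a fixed number of replicas, events that are rare under one of $\mathbb P,\mathbb P_0$ are rare under the other, uniformly in $N$ and $L$.

Replacing $S(0)$ by $(0,\rho)$ changes each of our observables by $o(1)$ in probability. We make this replacement under $\mathbb P_0$. Proposition 1 and Eq. (9) then hold under $\mathbb P_0$, and it suffices to prove Proposition 2 there.

**A tilt with known normalization.** Let $z$ be an independent Gaussian process with covariance $\Lambda$. Given replica 1, define

$$
\mathcal Z_t=\Big\langle\exp\Big[\sqrt t\,Y^{12}z(S^2)-\tfrac t2\lambda(Y^{12})^2\Big]\Big\rangle_0,
$$

where only replica 2 is averaged. Let $\langle\cdot\rangle_t$ denote the correspondingly tilted measure for replicas $2,3,\dots$. Set

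$$
\mathbb E_t[\,\cdot\,]=\mathbb E_0\big[\mathcal Z_t^{-1}\langle\cdot\rangle_t\big],\qquad \psi(t)=\mathbb E_t[1].
$$

For bounded $t$, the tilting factors and $\mathcal Z_t^{-1}$ have bounded moments of all orders. All errors below are therefore uniform on bounded intervals of $t$.

Integration by parts in $z$ gives

$$
2\psi'(t)=\mathbb E_t[Y^{12}\mathcal B],\qquad \mathcal B=(\lambda-\phi'(1))Y^{12}+2\Lambda^{23}Y^{13}. \tag{10}
$$

Under $\mathbb E_t$, every replica, including the first, is normalized by the *tilted* partition function. The covariance of $\tilde h^2\cdot S_f^1/N$ with $-\beta H(S^a)$ is $\Lambda^{2a}Y^{1a}$. So for any bounded function $\Phi$ of replicas 1 and 2, integration by parts in the couplings gives

$$
\mathbb E_t[\Phi\,\tilde h^2\cdot S_f^1/N]=\mathbb E_t\big[\Phi\,(\Lambda^{12}Y^{11}+\phi'(1)Y^{12}-2\Lambda^{23}Y^{13})\big].
$$

Combining this with Eq. (9) and $Y^{11}\to y_f(1)$, we obtain

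$$
\mathbb E_t[\Phi\mathcal B]=\mathbb E_t\big[\Phi\,(\kappa\widetilde Y^{12}+y_f(1)\Lambda^{12})\big]+o(1). \tag{11}
$$

The same derivation gives Eq. (11) with the original $\mathbb E$ in place of $\mathbb E_t$.

Now take $\Phi=Y^{12}$. The crucial point is that $Y^{12}\widetilde Y^{12}$ and $Y^{12}\Lambda^{12}$ are linear combinations of the kernels $\eta$. In each monomial, the sites of replica 2 form a link or a plaquette. For each such kernel,

$$
\mathbb E_t[O(S^1)]=\gamma_X\,\mathbb E_t[\eta(R^{11})-\eta(R^{12})].
$$

Proposition 1 then yields $\mathbb E_t\,\eta(R^{12})=\bar\eta\,\psi(t)+o(1)$. Thus $2\psi'=c_f\psi+o(1)$, and

$$
\mathbb E_0\,\mathcal Z_t^{-1}\to e^{c_ft/2},\qquad c_f=\int y_f\,[\kappa\tilde y_f+y_f(1)\phi']\,d\mu\le c\|y_f\|^2, \tag{12}
$$

where the last step is Eq. (8).

**Large values contribute little.** For $1<A<A'$, put

$$
\mathcal I=\Big\langle\int_{A-1\le|\tau|\le A'}e^{\tau z-\lambda\tau^2/2}\,d\tau\Big\rangle_0 .
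$$

We claim that for every $\varepsilon'>0$,

$$
\lim_{A\to\infty}\ \sup_{A'}\ \limsup\ \mathbb P_0(\mathcal I>\varepsilon')=0. \tag{13}
$$

The process $\tilde h_1$ is independent of the measure $\langle\cdot\rangle_0$, so we may take $z=\tilde h_1$ here. We may also restrict the average to the event $|h\cdot\rho/N+1-\lambda|\le A'^{-2}$. This event does not involve $z$, and its complement contributes $o(1)$ to the mean of $\mathcal I$.

Write $h_1=z+b$, where $b$ is the ferromagnetic part. Since

$$
2\cosh\tau z\le\cosh\tau(z+b)+\cosh\tau(-z+b),
$$

the restricted $\mathcal I$ is at most the average of two identically distributed variables. One of them is the same integral with $h_1$ in place of $z$.

The density of $\tau$ under $\langle\cdot\rangle_0$ tends to the standard Gaussian density, uniformly on compact sets. For large $N$, that integral is therefore at most

$$
c\,\langle e^U1_{|\tau|\ge A-1}\rangle_0=c\,\mathcal R\,\langle1_{|\tau|\ge A-1}\rangle,
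$$

with an absolute constant $c$. Equation (13) follows because $\mathcal R$ is tight and $\mathbb E\tau^2=1$.

**Proof of Proposition 2.** Fix $A>1$ and $n$, and let $t_i=A^{4i}/\varepsilon^2$ for $1\le i\le n$. The events $A^{-1}<\sqrt{t_i}\,|Y^{12}|\le A$ are disjoint. Choose $t=t_i$ for which this event has $\mathbb P_0$-probability at most $1/n$. Split $\mathcal Z_t$ according to the size of $W=\sqrt t\,Y^{12}$.

1. The part $|W|\le A^{-1}$ is at most $\langle1_{|Y^{12}|\le\varepsilon}\rangle_0$, up to an error of mean $c/A$.
2. The part $A^{-1}<|W|\le A$ has mean at most $e^{cA^2}/n$.
3. The part $|W|>A$ is at most $c\,\mathcal I$, with $A'=1+A+\sqrt{t_n}\sum_r|f(r)|$. Indeed, Jensen's inequality gives $e^{Wz-\lambda W^2/2}\le c\int_{W-1}^{W+1}e^{\tau z-\lambda\tau^2/2}d\tau$.

Given $\varepsilon'>0$, choose first $A$ and then $n$ large, independently of $f$. Then $\mathcal Z_t\le1-\langle1_{|Y^{12}|>\varepsilon}\rangle_0+\mathcal E$, where $\mathcal E\ge0$ and $\limsup\mathbb E_0\min(\mathcal E,2)\le\varepsilon'$. Since $1/\mathcal Z\ge(2-\mathcal Z)_+$, Eq. (12) implies

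$$
\limsup\mathbb P_0(|Y^{12}|>\varepsilon)\le e^{c\delta^2t_n}-1+\varepsilon'.
$$

Taking $\varepsilon'$ and then $\delta$ small completes the proof. ∎

## IV. Real-Space Ultrametricity

### A. Distance Resolves the Hierarchy

Write $g_r(q)=G_q(r)$. Let $\mathcal Y$ be the space of continuous functions on $[q_0,1]$, required to vanish at $0$ if $q_0=0$.

**Lemma 3.** *For any site $r_0$ and any unit lattice vector $e$, the functions $g_r$ with $r\in r_0+2\mathbb Ze$ span a dense subspace of $\mathcal Y$.*

*Proof.* Take $e=e_1$. Suppose a finite signed measure $\mathfrak m$ annihilates these functions, and put $\mathfrak t(u)=\mathfrak m([u,1])$. Let $\theta$ be the image under $u\mapsto\Delta(u)$ of the measure

$$
\mathfrak t(q_0)\phi'(q_0)\,\delta_{q_0}+\mathfrak t(u)\nu(u)\,du .
$$

By Eq. (3), for every $r$ on the line,

$$
0=\kappa^2\,\mathfrak t(q_0)M^2+\int_ke^{ik\cdot r}\int\frac{\theta(d\Delta)}{[\Delta+2D-K(k)]^2}.
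$$

The double integral converges absolutely. Sending $r\to\infty$ shows that the first term vanishes.

Let $\mathsf p_t(n)=e^{-2t}I_n(2t)>0$ be the one-dimensional lattice heat kernel. Using $s^{-2}=\int_0^\infty te^{-ts}dt$, we find that $\int_0^\infty\vartheta(t)\,\mathsf p_t(n)\,dt=0$ for all $n$ of one parity, where

$$
\vartheta(t)=t\prod_{i\ge2}\mathsf p_t(r_{0,i})\int e^{-t\Delta}\theta(d\Delta),\qquad \int_0^\infty|\vartheta(t)|\,\mathsf p_t(0)\,dt<\infty .
$$

These integrals are Fourier coefficients of $k\mapsto\Theta(\cos k)$, where $\Theta(s)=\int_0^\infty\vartheta(t)e^{-2t}e^{2ts}dt$. Hence $\Theta$ is even or odd on $(-1,1)$.

By uniqueness of the two-sided Laplace transform, $\vartheta(t)e^{-2t}1_{t>0}$ is even or odd, so it vanishes. Thus $\theta=0$. Since $\Delta$ is strictly increasing on $[q_0,1)$, we get $\mathfrak t=0$ on $(q_0,1]$ and $q_0\,\mathfrak t(q_0)=0$. So $\mathfrak m$ annihilates all of $\mathcal Y$. ∎

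### B. Translation Invariance of Individual Pairs

Pass to a subsequence along which the whole array $(R^{ab}_{vw})$ converges in law. We now work with the limit and write $R=R^{12}$ and $Q=Q^{12}$.

Proposition 2 holds around every site and with the two replicas exchanged. It shows that the assignments

$$
\mathsf Y_v(g_r)=R_{v+r,v},\qquad \mathsf Y'_v(g_r)=R_{v,v+r}
$$

extend to well-defined linear maps from $\mathcal Y$ to random variables, continuous for convergence in probability. In particular,

$$
R_{wv}=\mathsf Y_v(g_{w-v})=\mathsf Y'_w(g_{w-v}). \tag{14}
$$

For $r\in e_1+2\mathbb Ze_2$, reflection symmetry gives $g_r=g_{r-2e_1}$. Equation (14) then yields

$$
\mathsf Y_v(g_r)=\mathsf Y'_{v+r}(g_r)=\mathsf Y_{v+2e_1}(g_r).
$$

By Lemma 3, $\mathsf Y_v=\mathsf Y_{v+2e_1}$. The same argument applies in every direction.

Next, for any $v,w$ and any $r\in w-v+2\mathbb Ze_1$,

$$
\mathsf Y'_w(g_r)=\mathsf Y_{w-r}(g_r)=\mathsf Y_v(g_r).
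$$

A second use of Lemma 3 shows that all these maps equal a single map $\mathsf Y$. Hence $R_{wv}=\mathsf Y(g_{w-v})$. In particular, $R_{vv}=Q=\mathsf Y(q)$ at every site.

### C. The Parisi Hierarchy

Equation (7) with $n=1$ now becomes

$$
\mathbb E\prod_{i=1}^m\mathsf Y(y_i)=\int\prod_{i=1}^my_i\,d\mu,\qquad m=2,4. \tag{15}
$$

This holds first on the span of the $g_r$. The case $m=4$ makes $\mathsf Y$ continuous into $L^4$, so Eq. (15) holds on all of $\mathcal Y$.

We need one more moment. By Lemma 3, we can choose filters with $y_f\to(q-q_*)_+/(1-q_*)$ uniformly. Then $\|y_f\|\to0$ and $y_f(1)\to1$. By Eq. (8), $\kappa\tilde y_f\to-\phi'$ in $L^2(\mu)$.

Apply Eq. (11) under $\mathbb E$, with $\Phi=Q^3$. Here $\Lambda^{12}=\phi'(Q)$ and $\widetilde Y^{12}=\mathsf Y(\tilde y_f)$. By Eq. (15), the left side tends to zero along these filters, and we obtain

$$
\mathbb E\,Q^3\phi'(Q)=\int q^3\phi'(q)\,d\mu .
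$$

Since $A_P>0$ and the fourth moments agree, $\mathbb EQ^6=\int q^6d\mu$. Together with Eq. (15), this gives $\mathbb E[\mathsf Y(q^3)-Q^3]^2=0$.

Expanding squares with Eq. (15) also shows that, almost surely,

$$
Q\,\mathsf Y(q^{2j+3})=\mathsf Y(q^3)\,\mathsf Y(q^{2j+1}),\qquad \mathsf Y(q^j)^2=Q\,\mathsf Y(q^{2j-1}).
$$

Induction gives $\mathsf Y(q^{2j+1})=Q^{2j+1}$, with the second identity covering the event $Q=0$. Therefore $\mathbb EQ^{2j+2}=\int q^{2j+2}d\mu$ for all $j$, so $|Q|$ has law $\mu$.

Odd polynomials are dense in $\mathcal Y$, so $R_{vw}=G_Q(v-w)$. The subsequence was arbitrary and all overlaps are bounded. With Proposition 1, this proves part (b).

The link kernels now include $Q\,G_Q(r)$ for every $r$. By Lemma 3, Eq. (7) extends to $\eta=Q^{2j}$ for all $j\ge1$. The positive semidefinite array $(Q^{ab})^2$ thus satisfies the full Ghirlanda–Guerra identities. By Panchenko's theorem [14], an exchangeable array with these properties is ultrametric, and its law is the Ruelle cascade law determined by one entry. This proves part (c). ∎

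### D. Coarse-Graining

For any nonzero filter $f$, Eq. (4) gives

$$
\frac1NS_f^a\cdot S_f^b-\mathcal G_f(Q^{ab})\to0,\qquad \mathcal G_f(q)=\sum_{v,w}f(v)f(w)G_q(v-w).
$$

On $(q_0,1)$ we have $\mathcal G_f'=\nu\int_k|\hat f|^2\epsilon^{-2}>0$. The squared distance between block spins, taken modulo the global spin flip, therefore satisfies

$$
\min_\pm\frac{|S_f^a\pm S_f^b|^2}{2N}=\mathcal G_f(1)-\mathcal G_f(|Q^{ab}|)+o(1). \tag{16}
$$

Each of these distances is asymptotically ultrametric, and all of them define the same tree.

Ref. [1] asked whether enlarging the blocks progressively erases the deep branches. In a gapped phase, let $f$ equal $\ell^{-D/2}$ on a cube of side $\ell$, and send $\ell\to\infty$ after the limit in the Theorem. Then

$$
\mathcal G_f(q)\longrightarrow\int_0^q\frac{du}{\Delta(u)^2\,w_2(\Delta(u))}.
$$

This function is still strictly increasing. Coarse-graining changes the lengths of the branches but merges none of them.

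The difference-field correlator of Ref. [1], whose decay defines $\xi(q)$, is $G_{q_{\rm EA}}(r)-G_q(r)$. This follows from $x\,\partial_qG_q(r)=-\partial_q\int_ke^{ik\cdot r}/\epsilon(k,q)$. By Eq. (4), both of its terms can be read off from individual pairs of configurations with those overlaps.

### E. A Continuous Hierarchy

Let $D\le4$ and $A_l\ge6A_P$. The integrand of Eq. (2) is minimized pointwise at

$$
\chi_*(u)=w_1(\Delta_*(u))/\kappa,\qquad\text{where}\quad \phi''(u)\,w_2(\Delta_*(u))=\kappa^2 .
$$

This is the stability envelope of Ref. [1]. As computed there, $\chi_*'(0)=0$, and $-\chi_*''$ has the sign of

$$
A_l+3A_Pu^2\Big(\frac{3w_2w_4}{w_3^2}-5\Big)\ge A_l-6A_Pu^2 .
$$

The inequality is Cauchy–Schwarz. Thus $\chi_*$ is strictly concave on $(0,1)$.

For $T<T_c=(1-p)/w_1(\Delta_*(0))$ we have $\chi_*(0)<1$. The curves $\chi_*(u)$ and $1-u$ then cross exactly once, at a point $q_{\rm EA}$. Their minimum is an admissible $\chi$, and it minimizes Eq. (2) pointwise under the constraint $\chi\le1-u$. Hence

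$$
\mu(dq)=-\chi_*''(q)\,1_{(0,q_{\rm EA})}(q)\,dq+[1+\chi_*'(q_{\rm EA})]\,\delta_{q_{\rm EA}}(dq).
$$

By the Theorem, this is the limiting law of the absolute local overlap, even when $L\to\infty$ is taken first.

## V. Conclusion and outlook

We have determined the local overlap structure of the unperturbed short-range vector spin glass. A single hierarchical variable fixes all local two-point correlations between two configurations. Two problems remain.

- **Long distances at finite $N$.** Our distances are fixed as $N\to\infty$, and we obtain no rate of convergence. In $D=2$, the Theorem implies that the Mermin–Wagner instability predicted in Ref. [1] can act only beyond a length that diverges with $N$.
- **Gapless phases.** When $\Delta(0)=0$, which requires $D\ge5$, we have proved (b) and (c) only for limit (I). The only missing step for limit (II) is Proposition 1.

## Appendix A: Interpolation Bound

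The argument in this appendix is Mourrat's contact-point method [4], specialized to affine test functions. Related spherical formulas appear in Ref. [5]. The lattice is fixed. For matrices, we write $A\cdot B=\operatorname{tr}(AB^T)$.

Let $\mathcal H$ be a centered Gaussian process with covariance $N\Gamma(R^{12})$, where $\Gamma$ is a finite sum of kernels

$$
R\mapsto\mathsf T\cdot R^{\otimes m}\mathsf T,\qquad \mathsf T\in(\mathbb R^V)^{\otimes m}. \tag{A1}
$$

Fix a symmetric matrix $\mathsf K$, numbers $0=m_0<m_1<\dots<m_{n+1}=1$, and positive definite matrices $\Sigma_0,\dots,\Sigma_n$. Define

$$
\pi_0=0,\qquad \pi_j-\pi_{j-1}=\frac{\Sigma_{j-1}-\Sigma_j}{m_j},\qquad \mathsf A=\pi_n+\Sigma_n .
$$

Let $\pi$ be the step function equal to $\pi_j$ on $[m_j,m_{j+1})$. Put $c_0=-1/m_1$, and $c_j=1/m_j-1/m_{j+1}$ for $j\ge1$. Assume that $\mathsf A$ has unit diagonal.

**Lemma 4.** *With $\Psi=\mathsf K\cdot\mathsf A-\sum_jc_j\log\det\Sigma_j$, the bound*

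$$
\limsup_N\frac2N\,\mathbb E\log\int e^{\mathcal H+N\mathsf K\cdot R^{11}/2}\,dS\le\Gamma(\mathsf A)-\int_0^1\Gamma(\pi)+\Psi \tag{A2}
$$

*holds in each of the following cases.*

*(i) The path $\pi$ is nondecreasing, and the integral is restricted to $|R^{11}-\mathsf A|\le\delta_N$ for any sequence $\delta_N\to0$.*

*(ii) The function $\Gamma$ depends only on diagonal entries, the diagonal of $\pi$ is nondecreasing, and $\Sigma_0^{-1}+\mathsf K$ is diagonal.*

*Proof.* Introduce a Ruelle cascade $(w_\alpha)$ with parameters $m_1,\dots,m_n$. Replace $\mathcal H$ by $\mathcal H'-\frac12\operatorname{Var}\mathcal H'$, where $\mathcal H'(S,\alpha)$ has covariance

$$
N\Big[t\,\Gamma(R)+\sum_{1\le j\le\alpha\wedge\alpha'}d_j\cdot R+\sum_{i\le N}y_i^2\theta_i^2\eta_i(R)\Big].
$$

Here $d_j\succeq0$ and $\theta_i=2^{-i}N^{-1/16}$. The $\eta_i$ enumerate the kernels (A1) with rational $\mathsf T$, rescaled so that $|\eta_i|\le1$. Let $\Phi_N(t,d,y)$ be $N^{-1}\mathbb E\log$ of the resulting partition function, summed over $\alpha$ with weights $w_\alpha$.

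In case (ii), take the $d_j$ diagonal and replace the overlap $R$ in the covariance by its diagonal part. This is the overlap matrix obtained by placing different sites in orthogonal spaces. In the contact-point step below, replace $\pi$ by its diagonal part as well.

**Initial condition.** Put $\mathsf E_j=\Sigma_0^{-1}+\sum_{i\le j}m_id_i$ and $\mathsf L=\mathsf E_n+\mathsf K-\sum_jd_j$. At $t=y=0$, the deterministic part of the exponent is $N(\mathsf L-\mathsf E_n)\cdot R^{11}/2$. In both cases, $\mathsf L\cdot R^{11}=\mathsf L\cdot\mathsf A+o(1)$.

After extracting this constant, drop the restriction and thicken each sphere to the shell $N\le|S|^2\le N+1$. By Jensen's inequality over the radii, thickening lowers $\Phi_N$ by at most $o(1)$. Each shell has volume $(2\pi e)^{N/2+o(N)}$. Extend the integral to all of space and perform the Gaussian integrals in the cascade recursion [14]. This gives

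$$
2\Phi_N(0,d,0)\le\mathsf L\cdot\mathsf A-V+\sum_jc_j\log\det\mathsf E_j+o(1).
$$

Now use $\log\det\mathsf E_j\le\Sigma_j\cdot\mathsf E_j-V-\log\det\Sigma_j$. This is an equality for $j=0$, the only index with $c_j<0$. Summation by parts gives

$$
\sum_jc_j=-1,\qquad \sum_jc_j\Sigma_j=-\mathsf A,\qquad m_i\sum_{j\ge i}c_j\Sigma_j=(1-m_i)\mathsf A-\int_{m_i}^1\pi\quad(i\ge1).
$$

Consequently,

$$
2\Phi_N(0,d,0)+\sum_jd_j\cdot\int_{m_j}^1\pi\le\Psi+o(1). \tag{A3}
$$

The error is locally uniform in $d$, because the $\Phi_N$ are uniformly Lipschitz.

**Contact point.** Suppose Eq. (A2) fails by $4\delta$ along a subsequence. Maximize

$$
2\Phi_N+\sum_jd_j\cdot\Big(\int_{m_j}^1\pi-\delta'\,\mathbb I\Big)+t\Big(\int_0^1\Gamma(\pi)-\delta\Big)-\sum_i(y_i-\tfrac32)^2
$$

over $t\in[0,1]$, $y_i\in[1,2]$, and $\delta'\sum_j\operatorname{tr}d_j\le1+\int\Gamma(\pi)$.

For large $N$, the maximum is at least $\Psi+\delta$. Jensen's inequality gives $\Phi_N(t,d,y)\le\Phi_N(0,d,0)$. By Eq. (A3), the maximizer therefore has $t>0$ and does not saturate the trace constraint. Also $y_i\to3/2$, since the perturbation changes $\Phi_N$ by $o(1)$. The first-order conditions read

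$$
\mathbb E\,\Gamma(R^{12})\le\int_0^1\Gamma(\pi)-\delta,\qquad \mathbb E\big[R^{12}1_{\alpha^1\wedge\alpha^2\ge j}\big]\succeq\int_{m_j}^1\pi-\delta'\,\mathbb I. \tag{A4}
$$

By the invariance property of the cascade, the indicated event has probability $1-m_j$.

Let $NO_i$ be the derivative of the exponent in $y_i$, and let $e_i=y_i-3/2$. Maximality gives $N^{-1}\mathbb E\log\langle e^{\pm sN(O_i-e_i)}\rangle\le s^2$ for small $s$. Jensen's inequality gives

$$
s\langle|O_i-e_i|\rangle\le\frac{\log2}N+\max_\pm\frac1N\log\big\langle e^{\pm sN(O_i-e_i)}\big\rangle .
$$

Free energies fluctuate by $O(N^{-1/2})$. Taking $s=N^{-1/4}$ yields $\mathbb E|O_i-e_i|=O(N^{-1/4})=o(\theta_i^2)$. Integration by parts then gives the Ghirlanda–Guerra identities for every kernel (A1) in the limit.

Panchenko's synchronization theorem [7] states that, under these identities, $R^{12}$ is distributed as $\varrho(u)$. Here $u$ is uniform on $[0,1]$, and $\varrho$ is a nondecreasing path of symmetric positive semidefinite matrices.

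Equation (A4) now gives $\int_u^1(\varrho-\pi)\succeq-\delta'\,\mathbb I$ at each $u=m_j$. By concavity between these points, it holds for all $u$. The matrix

$$
\mathsf B(u)=\int_0^1\nabla\Gamma\big(\pi(u)+s[\varrho(u)-\pi(u)]\big)\,ds
$$

is bounded, positive semidefinite, and nondecreasing, by the form (A1). Integration by parts gives

$$
\int\Gamma(\varrho)-\int\Gamma(\pi)=\int\mathsf B\cdot(\varrho-\pi)\ge-C\delta',
$$

where $C$ does not depend on $\delta'$. For small $\delta'$ this contradicts Eq. (A4). ∎

## Appendix B: Concentration of One-Replica Observables

We first work on a torus of side $\ell$, with $V_\ell=\ell^D$ sites. Let $K$ also denote its adjacency matrix, let $\mathsf C=G_1^\ell$, and let $\|\cdot\|_1$ be the trace norm.

### 1. Self-overlaps

For symmetric $\mathsf K$, define

$$
\mathcal L_{\mathsf K}(y)=\min_{\mathsf D\ \text{diagonal},\ \mathsf D\succ\mathsf K}\big[y\operatorname{tr}\mathsf D-V_\ell-\log\det(\mathsf D-\mathsf K)\big].
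$$

The minimizer is unique and smooth in $(\mathsf K,y)$. The matrix $\Sigma_{\mathsf K}(y)=(\mathsf D-\mathsf K)^{-1}$ has diagonal entries $y$. The function $\mathcal L$ is convex in $\mathsf K$, with

$$
\mathcal L=\log\det\Sigma+\mathsf K\cdot\Sigma,\qquad \nabla_{\mathsf K}\mathcal L=\Sigma,\qquad \partial_y\mathcal L=\operatorname{tr}\mathsf D .
$$

Take a trial measure $\mu'$ with atoms $0=u_0<\dots<u_n\le q_*$, and set $m_{j+1}=\mu'([0,u_j])$. Apply Lemma 4(ii) with $\Sigma_j=\Sigma_{\mathsf K}(\chi(u_j))$. Then $\pi_j$ has diagonal entries $u_j$, and

$$
\Psi=-\sum_jc_j\mathcal L_{\mathsf K}(\chi(u_j))=\mathcal L_{\mathsf K}(1-q_*)+\int_0^{q_*}\mathcal L'_{\mathsf K}(\chi(u))\,du\equiv\mathcal S_{\mathsf K}(\mu').
$$

The last expression is continuous in $\mu'$, so the bound extends to all measures on $[0,q_*]$.

For $\mathsf K=\kappa K$ we have $\mathcal L'=V_\ell\mathcal K_\ell$, and $\mathcal L(y)-V_\ell\log y\to0$ as $y\to0$. Thus $\mathcal S_{\kappa K}/2V_\ell$ equals the last two terms of Eq. (2). For every symmetric $B$, it follows that

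$$
\limsup_N\frac1N\mathbb E\log\int e^{-\beta H+NB\cdot R^{11}}dS\le V_\ell\mathcal P_\ell(\mu')+\tfrac12\big[\mathcal S_{\kappa K+2B}(\mu')-\mathcal S_{\kappa K}(\mu')\big]. \tag{B1}
$$

The gradient of the last term at $B=0$ is $\int_0^1\Sigma'_{\kappa K}(\chi(u))\,du$. This is the matrix $G_1^\ell$ computed with $\mu'$.

Write $s\|R^{11}-\mathsf C\|_1$ as the maximum of $B\cdot(R^{11}-\mathsf C)$ over $B$ of operator norm at most $s$. Approximate this ball by a finite net. Gaussian concentration allows a finite maximum to be exchanged with $\mathbb E$. We obtain

$$
\limsup_N\frac1{NV_\ell}\mathbb E\log\int e^{-\beta H+sN\|R^{11}-\mathsf C\|_1}dS\le\min\mathcal P_\ell+\omega_\ell(s), \tag{B2}
$$

and the choice $\mu'=\mu_\ell$ gives $\omega_\ell(s)=O(s^2)$ at fixed $\ell$.

**Uniformity in a gapped phase.** Suppose $\Delta(0)>0$. Choose instead the trial measure with distribution function $\max(x_\ell,\zeta)$, where $x_\ell$ is that of $\mu_\ell$. For small $\zeta$ and large $\ell$, the matrices $\Sigma_{\kappa K}(\chi(u))$ have bounded norm. For small $s$, we then have

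$$
0\le\mathcal L_{\kappa K+2B}-\mathcal L_{\kappa K}-2B\cdot\Sigma_{\kappa K}\le cs^2V_\ell .
$$

The lower bound is convexity, and the upper bound follows by keeping $\mathsf D$ unchanged. The discrete approximations can be chosen with $m_1\ge\zeta$, so that $\sum_j|c_j|\le2/\zeta$. The nonlinear remainder in Eq. (B1) is therefore at most $cs^2V_\ell/\zeta$.

Since $q_0=0$, the modification changes the limiting $\chi$ by at most $\zeta\,|\{x<\zeta\}|=o(\zeta)$. As $\ell\to\infty$, it thus changes $\mathcal P_\ell$ by $o(\zeta)$, and it changes $G^\ell_1$ by $o_\zeta(1)$ in operator norm. Hence

$$
\limsup_\ell\omega_\ell(s)\le o(\zeta)+s\,o_\zeta(1)+cs^2/\zeta.
$$

Taking $\zeta=As$, and then $A$ large, gives

$$
\limsup_\ell\omega_\ell(s)=o(s). \tag{B3}
$$

### 2. Couplings evaluated on other sites

Let $O_v$ and $\eta_v$ be the translates of $O$ and $\eta$. Put $e_\ell=\gamma_X[\eta(G_1^\ell)-\int\eta(G_q^\ell)\,d\mu_\ell]$. For any signs $\varepsilon_v$, adding $sN\sum_v\varepsilon_vO_v$ to $-\beta H$ preserves the form (A1). It changes $\Gamma$ by

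$$
s\gamma_X\sum_v\varepsilon_v[\eta_v(R)+\eta_v(R^T)]+O(s^2V_\ell).
$$

Apply Lemma 4(i) with $\mathsf K=\kappa K$ and the matrices $\Sigma_j$ above, letting $\mu'\to\mu_\ell$. Here $\pi_j=G^\ell_{u_j}$ is nondecreasing. The free energy restricted to $R^{11}\approx\mathsf C$, divided by $N$, is at most

$$
V_\ell\min\mathcal P_\ell+s\sum_v\varepsilon_ve_\ell+cs^2V_\ell .
$$

For another positive definite $\mathsf A$ with unit diagonal, use the matrices $\Omega\Sigma_j\Omega^T$, where $\Omega=\mathsf A^{1/2}\mathsf C^{-1/2}$. This raises $\Psi$ by at most $(\kappa K+\mathsf C^{-1})\cdot(\mathsf A-\mathsf C)$. The norm of $\mathsf C^{-1}$ is bounded, because $\mathsf C\succeq\Sigma_{\kappa K}(1-q_*)$.

Each path matrix changes from $\mathsf C^{1/2}\Theta\mathsf C^{1/2}$ to $\mathsf A^{1/2}\Theta\mathsf A^{1/2}$, for some $0\preceq\Theta\preceq\mathbb I$. Its $(v,w)$ entry changes by at most $b_v+b_w$, where $b_v$ is the norm of row $v$ of $\mathsf A^{1/2}-\mathsf C^{1/2}$. The Powers–Størmer inequality [15] gives $\sum_vb_v^2\le\|\mathsf A-\mathsf C\|_1$. The whole bound therefore increases by at most $c_1(V_\ell\|\mathsf A-\mathsf C\|_1)^{1/2}$.

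Small neighborhoods of singular $\mathsf A$ have measure at most $e^{-AN}$, with $A$ arbitrarily large, and can be discarded. Cover the remaining self-overlaps by finitely many small balls and sum over the signs. This gives

$$
\limsup_N\frac1{NV_\ell}\mathbb E\log\int e^{-\beta H+sN\sum_v|O_v-e_\ell|-c_1N(V_\ell\|R^{11}-\mathsf C\|_1)^{1/2}}dS\le\min\mathcal P_\ell+cs^2 . \tag{B4}
$$

### 3. Proof of Proposition 1

For limit (I), take $\ell=L$. Apply $\langle\mathcal O\rangle\le\log\langle e^{\mathcal O}\rangle$ to the added terms in Eqs. (B2) and (B4), and use part (a). Letting $s\to0$ gives first $R^{11}\to G_1^L$ and then $O\to e_L$. Finally, send $L\to\infty$ using Sec. II A.

For limit (II), divide the large torus into cubes of side $\ell$ and add these terms in every cube. Replacing the cubes by independent tori changes the free energy per site and component by at most $c(1/\ell+\ell/L)$. Let $\delta_\ell$ be the upper limit of $\mathbb E\|R^{11}|_{\rm cube}-\mathsf C\|_1/V_\ell$. Jensen's inequality and translation invariance of $\mathbb P$ give

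$$
s\,\delta_\ell\le\omega_\ell(s)+\frac c\ell,\qquad s\limsup\mathbb E|O-e_\ell|\le cs^2+\frac c\ell+c_1\sqrt{\delta_\ell}.
$$

By Eq. (B3), $\delta_\ell\to0$. The trace norm dominates the sum of the absolute entries at any fixed displacement, so $R^{11}_{vw}\to G_1(v-w)$. Sending $\ell\to\infty$ and then $s\to0$ in the second inequality proves the statement for $O$. ∎
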